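# Many-body turnover theory for activated surface diffusion of interacting adsorbates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasielastic peak of a weakly damped adlayer is usually analysed either with a single-particle theory, in which coverage adds to the friction, or with a lattice gas whose rates are postulated. Here it is derived from the coupled Langevin equations of N adsorbates with pair forces and elastic collisions. In the high-barrier limit at fixed energy loss, the adlayer is proved to become a reversible lattice gas with long jumps. Its rates obey two dual variational principles, which give closed-form upper and lower bounds on the mean decay rate of the coherent signal at any coverage. The bounds coincide at zero coverage, at large energy loss, and to first order in the interaction. For a purely collisional layer they also control the correlation time and the whole line shape. No collisional friction reproduces the resulting momentum dependence.

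## I. Introduction

Helium atom scattering and helium spin-echo measure the coherent density correlations of an adlayer [1]. The width of the quasielastic (Q) peak depends on the substrate friction, which sets the length of the jumps, and on the coverage, which alters their rates. For light damping, as for Na on Cu(001), both effects are present together.

At zero coverage the width follows from Kramers' turnover theory [2–5]. An activated atom loses a mean energy δ·k_BT per cell, and the resulting integral equation is solved by the Wiener–Hopf method. Martínez-Casado, Sanz, Rojas-Lorenzo and Miret-Artés [6] extended this description to finite coverage by treating the other adsorbates as a second Ohmic bath. In their interacting single adsorbate (ISA) model, the zero-coverage formula is kept and the friction γ is replaced by γ+λ, where λ is a collisional friction. The bath description of the adlayer is an assumption, and the calculation concerns a single particle.

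Lattice gases [7] retain the many-body structure. In recent work, Miret-Artés [8,9] has shown that the coherent signal of a reversible lattice gas is a mixture of exponentials, that its mean rate obeys a sum rule expressing de Gennes narrowing [10], and that the exponential with this rate is a lower bound. The jump rates are inputs to that theory. It does not determine how the neighbours change a long jump. Rigorous Eyring–Kramers laws for inertial dynamics [11,12] hold at fixed friction, where long jumps disappear in the high-barrier limit.

The present work derives the lattice gas and its rates from the many-body dynamics in the turnover regime. The flight of an activated atom then takes place over unequal barriers and through wells that may be occupied, so the usual Wiener–Hopf solution is unavailable. We replace it by a minimum principle and a maximum principle. The energy random walk is Mel'nikov's [2,3], the counting of crossings is that of reactive-flux theory [13], and the use of dual bounds is familiar from lattice gases [14]. To our knowledge, the many-body limit, the variational form of the turnover problem and the resulting bounds are new.

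Section II presents the model and proves the general statements. Section III evaluates the bounds and compares them with the ISA model. Section IV gives the conclusions and the limits of the treatment.

## II. Theory

### A. Basic formalism

We set the mass, the lattice constant and k_B equal to one. There are N adsorbates on a periodic L×L square lattice, with L≥3 and coverage θ=(N−1)/L². They obey

$$
d\mathbf R=\mathbf p\,dt,\qquad d\mathbf p=-\nabla\mathcal V\,dt-\gamma\mathbf p\,dt+\sigma\,d\mathbf B,\qquad \sigma^2=2\gamma T, \tag{1}
$$

where **B** is a 2N-dimensional Brownian motion and

$$
\mathcal V=\sum_j[V(x_j)+V(y_j)]+TU,\qquad U=\sum_{i<j}u(\mathbf R_i-\mathbf R_j).
$$

The potential V is smooth, even and 1-periodic. Its only critical points are a minimum, with V(0)=0 and V″(0)=ω₀²>0, and a nondegenerate maximum V(1/2)=V^‡. The reduced pair potential u is smooth and has the symmetry of the square. Its sign and range are arbitrary.

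In addition, each pair collides at a rate ν(**R**_i,**R**_j). A collision conserves the total momentum and the modulus of the relative momentum, and redraws the direction of the latter uniformly. The rate is continuous, symmetric and invariant under the lattice symmetries. It vanishes unless both atoms lie in the same cell, farther than some r₀>0 from its edges. The case ν=0 is allowed. With H=|**p**|²/2+𝒱, the Gibbs measure μ∝e^{−H/T} is stationary.

The turnover limit is T→0 with γ=γ₀T, keeping γ₀>0, V, u, ν, N and L fixed. With $p_s(x)=\sqrt{2[V^\ddagger-V(x)]}$, define

$$
\Gamma_0=\frac{\omega_0}{\pi}e^{-V^\ddagger/T},\qquad
\delta=\gamma_0\int_{-1/2}^{1/2}p_s\,dx,\qquad
s=\exp\Big[-\int_{-1/2}^{1/2}\frac{\nu((x,0),\mathbf 0)}{p_s(x)}\,dx\Big]. \tag{2}
$$

Here δ is the usual reduced energy loss, and s is the probability of passing one resting adsorbate without a collision.

The observable is the coherent intermediate scattering function

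$$
I(\mathbf K,t)=N^{-1}\,\mathbb E\big[\overline{\rho(0)}\rho(t)\big],\qquad \rho=\sum_je^{i\mathbf K\cdot\mathbf R_j}, \tag{3}
$$

where **K**∈(2π/L)ℤ² is not a Bragg vector. Its Fourier transform in time is the dynamic structure factor S(**K**,ω).

### B. Turnover theory for an interacting adlayer

Let X=(**X**₁,…,**X**_N) list the cells occupied by the adsorbates, and let π(X)=e^{−U(X)}/Z.

An *environment* ξ consists of one chosen atom, an axis, a row along that axis, and the cells of the other N−1 atoms, called spectators. Its weight is π_ξ=e^{−U(spectators)}/Z. Along the row, barrier b lies at **B**_b, between wells b and b+1. Its reduced height above V^‡ is

$$
h_b=\sum_{\text{spectators}}u(\mathbf B_b-\mathbf X_i).
$$

Well i contains n_i spectators.

A *flight* starts by crossing barrier b in direction d=±1 with reduced energy ε>h_b. It then follows three rules.

1. On traversing well i, the flight ends there with probability $1-s^{n_i}$.
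2. Otherwise ε receives an independent Gaussian increment with mean −δ and variance 2δ.
3. The atom crosses the next barrier b′ if ε>h_{b′}, and reverses its direction otherwise.

Since ε drifts to −∞, there is a final well. Let E_{b,d,ε} denote the average over it. For functions f and g of X, write (∇f)_b for the change in f when the chosen atom moves from well b to well b+1. Define

$$
\mathcal E(g,f)=\sum_\xi\pi_\xi\,\mathcal E_\xi(g,f),\qquad
\mathcal E_\xi(g,f)=\frac12\sum_{b,d}d\,(\nabla f)_b\int_{h_b}^\infty e^{-\varepsilon}\,E_{b,d,\varepsilon}[\bar g]\,d\varepsilon. \tag{4}
$$

**Theorem 1.** *Start the adlayer in equilibrium. In the turnover limit, the finite-dimensional distributions of X(τ/Γ₀) converge to those of the stationary, irreducible, reversible Markov chain with generator Q given by*

$$
\pi(X)\,Q(X,X')=-\mathcal E(1_{X'},1_X). \tag{5}
$$

Reversibility and irreducibility are shown in Sec. II C, and convergence in Sec. II E.

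### C. Variational principles

Fix ξ. We work with functions w_b(ε) in L²(ℤ_L×ℝ), with inner product (·,·) and Fourier transform ŵ(k)=∫e^{ikε}w dε. Let Θ be the projection onto ε>h_b.

Multiply every energy density by e^{ε/2}. A traversal of well i then becomes convolution with a symmetric kernel, whose Fourier transform is

$$
P_i(k)=e^{-\kappa_i(k)},\qquad \kappa_i=\delta z-n_i\ln s,\qquad z=k^2+\tfrac14 . \tag{6}
$$

Extend the row periodically and define, for each k,

$$
(G\psi)_b=\sum_{b'\in\mathbb Z}G_{bb'}\psi_{b'},\qquad G_{bb}=1,\qquad G_{bb'}=G_{b'b}=P_{b+1}\cdots P_{b'}\quad(b<b'). \tag{7}
$$

Direct multiplication shows that M=G⁻¹ is tridiagonal, with

$$
M_{bb}=\tfrac12(\coth\kappa_b+\coth\kappa_{b+1}),\qquad M_{b-1,b}=-\frac1{2\sinh\kappa_b}.
$$

Its quadratic form is

$$
\frac14\sum_i\Big[\tanh\frac{\kappa_i}2\,|w_{i-1}+w_i|^2+\coth\frac{\kappa_i}2\,|w_{i-1}-w_i|^2\Big]. \tag{8}
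$$

Since κ_i≥δ/4, both M and G lie between positive constants.

**Theorem 2.** *Let $\phi_b(\varepsilon)=(\nabla f)_b\,e^{-\varepsilon/2}$ for ε>h_b, and zero otherwise. The form 𝓔_ξ is Hermitian, and*

$$
2\mathcal E_\xi(f,f)=\min_{\Theta\psi=\phi}(\psi,G\psi)=\max_{w=\Theta w}\big[2\,\mathrm{Re}(\phi,w)-(w,Mw)\big]. \tag{9}
$$

*Proof.* In Eq. (4), flights are launched to the right and left with signed densities ±φ/2. Let r^±_b be the densities arriving at barrier b while moving right or left, summed over all traversals. The sums converge in L², because a traversal has norm at most e^{−δ/4} and rule 3 is an isometry. Put j=r⁺−r⁻.

The densities leaving a barrier are

$$
\pm\tfrac12\phi+\Theta r^\pm+(1-\Theta)r^\mp=r^\pm\pm\tfrac12\psi,\qquad \psi\equiv\phi-2(1-\Theta)j .
$$

Hence

$$
r^+_b=P_b\big(r^+_{b-1}+\tfrac12\psi_{b-1}\big),\qquad r^-_b=P_{b+1}\big(r^-_{b+1}-\tfrac12\psi_{b+1}\big).
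$$

Iteration gives 2j=(G−1)ψ. Therefore

$$
G\psi=w\equiv\phi+2\Theta j,\qquad \Theta\psi=\phi,\qquad \Theta w=w. \tag{10}
$$

The value of g in the final well equals its value in the first well entered plus its changes at all later crossings. These two parts contribute (φ[g],φ[f])/2 and (φ[g],j[f]) to Eq. (4). Thus

$$
2\mathcal E_\xi(g,f)=(\phi[g],w[f])=(\psi[g],G\psi[f]),
$$

which is Hermitian. Equations (10) are the Euler equations of both quadratic problems in Eq. (9), and both extrema equal (φ,w). ∎

The Hermitian property gives detailed balance in Eq. (5). The bound G≥c>0 gives 𝓔_ξ(f,f)≥c′Σ_b|(∇f)_b|², and hence irreducibility.

### D. Bounds on the Q-peak

As T→0, each **R**_j concentrates at **X**_j. From now on, I and S denote the limits given by Theorem 1, with the time unit 1/Γ₀ restored. As for any reversible lattice gas [8,9], the spectral theorem gives

$$
I(\mathbf K,t)=S_0(\mathbf K)\int e^{-\alpha|t|}\,dm(\alpha),\qquad \Omega=\int\alpha\,dm,\qquad \tau_c=\int\frac{dm}{\alpha}. \tag{11}
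$$

Here S₀ is the static structure factor and m is a probability measure on α>0. Jensen's inequality gives I≥S₀e^{−Ω|t|} and τ_c≥1/Ω. Since 2α/(α²+Ω²)≤1/Ω≤τ_c, we also have S(**K**,Ω)≤S(**K**,0)/2. The full width at half maximum is therefore at most 2Ω, with equality for a Lorentzian.

Let ⟨·⟩ be the equilibrium average over the N−1 spectators, and let h_*=Σ_i u(**X**_i) be their reduced potential at a well. Inserting ρ in Eq. (4) gives

$$
\Omega(\mathbf K)=\frac{2\Gamma_0}{S_0(\mathbf K)}\sum_{q=K_x,K_y}\sin^2\frac q2\;C(q),\qquad
C(q)=\frac{\langle\min(\psi,G\psi)\rangle}{L\,\langle e^{-h_*}\rangle}. \tag{12}
$$

The minimum is that of Eq. (9), with (∇f)_b replaced by e^{iqb}.

We use the notation

$$
\mathsf A[F]=\int_{-\infty}^\infty\frac{F(k)\,dk}{2\pi(k^2+1/4)} .
$$

For even F, this equals $(2/\pi)\int_0^{\pi/2}F(\tfrac12\tan x)\,dx$. Define two functions of q and k, which involve only static averages:

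$$
W_+=\sum_{n\in\mathbb Z}\cos(nq)\,\Big\langle e^{-(h_0+h_n)/2}\cos[k(h_n-h_0)]\;G_{0n}\Big\rangle, \tag{13}
$$

$$
W_-=\big\langle e^{-h_0}\coth\kappa_1\big\rangle-\cos q\,\Big\langle e^{-(h_0+h_1)/2}\,\frac{\cos[k(h_1-h_0)]}{\sinh\kappa_1}\Big\rangle. \tag{14}
$$

**Theorem 3.** *For every coverage, u, s and δ>0, we have C₋≤C≤C₊, where*

$$
C_-=\frac{\langle e^{-h_0}\rangle^2}{\langle e^{-h_*}\rangle}\,e^{-\mathsf A[\ln W_-]},\qquad
C_+=\frac{e^{\mathsf A[\ln W_+]}}{\langle e^{-h_*}\rangle}. \tag{15}
$$

*Let Ω_± be the corresponding values of Eq. (12). If u=0, then moreover*

$$
\Omega_-\le\frac1{\tau_c}\le\Omega\le\Omega_+,\qquad
\Big|S(\mathbf K,\omega)-\frac{2\Omega}{\Omega^2+\omega^2}\Big|\le\frac2\Omega\Big(\frac{\Omega_+}{\Omega_-}-1\Big). \tag{16}
$$

*Proof.* Let φ°=e^{−ε/2} for ε>0 and zero otherwise. Let W(k) be a scalar multiplier lying between positive constants. Szegő's theorem [15] states that

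$$
\max_{w=0\text{ on }\varepsilon<0}\big[2\,\mathrm{Re}(\phi^\circ,w)-(w,Ww)\big]=e^{-\mathsf A[\ln W]},\qquad
\min_{\psi=\phi^\circ\text{ on }\varepsilon>0}(\psi,W\psi)=e^{\mathsf A[\ln W]}. \tag{17}
$$

To see this, write W=|a|², with a and 1/a bounded and analytic in the upper half-plane. Since (φ°,w)=ŵ(i/2) and ‖φ°‖=1, the maximum is |a(i/2)|⁻². Poisson's formula gives the first equality. The second follows from the duality in Eq. (9), applied to W and 1/W.

Now use in Eq. (9) the trial functions

$$
\psi_b=e^{iqb-h_b/2}\,\psi^\circ(\varepsilon-h_b),\qquad w_b=e^{iqb-h_b/2}\,w^\circ(\varepsilon-h_b).
$$

Here ψ°=φ° on ε>0 and w°=0 on ε<0, and neither depends on the environment. A shift by h_b multiplies the Fourier transform by $e^{ikh_b}$. The translation and reflection symmetries of ⟨·⟩ then give

$$
\frac{\langle(\psi,G\psi)\rangle}L=(\psi^\circ,W_+\psi^\circ),\qquad
\frac{\langle(w,Mw)\rangle}L=(w^\circ,W_-w^\circ),\qquad
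\frac{\langle(\phi,w)\rangle}L=\langle e^{-h_0}\rangle(\phi^\circ,w^\circ).
$$

The functions W_± lie between positive constants because G and M do. Optimizing with Eq. (17) proves Eq. (15).

For u=0, the measure π is uniform and S₀=1. For each axis, take the optimal w°, which satisfies (φ°,w°)=(w°,W₋w°)=C₋. Use w_b=(∇ρ)_b w° in the maximum principle for an arbitrary f. Summing over environments, and then summing by parts, gives

$$
\mathcal E(f,f)\ge\frac{\Omega_-}{\Gamma_0}\big[2\,\mathrm{Re}(\rho,f)_\pi-N\big].
$$

Choose f=(Ω₋/Γ₀)(−Q)⁻¹ρ. Since (ρ,(−Q)⁻¹ρ)_π=NΓ₀τ_c, the inequality becomes Ω₋τ_c≤1.

Finally, I−e^{−Ω|t|} is nonnegative and has integral 2(τ_c−1/Ω). This integral bounds its Fourier transform, which completes Eq. (16). ∎

### E. The high-barrier limit

We now prove the convergence in Theorem 1. Constants c and C are independent of T, and O_P and o_P denote orders in probability. Let 𝓛 be the generator, and set

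$$
\ell=\ln(1/T),\qquad t_1=\ell^3,\qquad t_*=T^{-6},\qquad J_t=\int_0^t|\mathbf p|^2dt'.
$$

Let ζ be the first time at which H≤V^‡/2. A *crossing* is the passage of any coordinate through a cell edge.

**Step 1. The system does not linger at a saddle.** Let τ_R be the time at which J reaches R. We claim that, from every initial state,

$$
\mathbb E\min(\tau_R,\zeta)\le C(1+R)\,\ell^2 . \tag{18}
$$

Reduce r₀ so that V″≤−c within r₀ of a barrier. For a coordinate x in that region, let p be its momentum, F=−∂_x𝒱 its force, and r²=F²+p². Collisions change neither F nor p there. Moreover, Ḟ=vp+O(σ|**p**|), where v=−∂²_x𝒱 lies between positive constants.

With D=(F²p²+σ⁴)^{1/2}, Itô's formula gives

$$
\mathcal L\,\mathrm{arsinh}\frac{Fp}{\sigma^2}\ge\frac{F^2/2+vp^2-\gamma Fp-C\sigma|p||\mathbf p|}{D}\ge\frac{c\,r^2}{r^2+\sigma^2}-C|\mathbf p|^2,
$$

$$
\mathcal L\ln\Big(1+\frac{r^2}{\sigma^2}\Big)\ge\frac{\sigma^2-Cr^2}{r^2+\sigma^2}-C|\mathbf p|^2 .
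$$

Let Φ_x be the first function plus a small fixed multiple of the second. Then 𝓛Φ_x≥c−C|**p**|², and |Φ_x|≤Cℓ for |**p**|≤2.

Let χ(x)∈[0,1] be a smooth cutoff, equal to one within r₀/2 of a barrier and to zero beyond r₀. Put

$$
\Psi=\sum_x\chi(x)\Phi_x-\mathbf p\cdot\nabla\mathcal V,
$$

where the sum runs over all 2N coordinates. For |**p**|≤2,

$$
\mathcal L\Psi\ge c\sum_x\chi(x)+|\nabla\mathcal V|^2-C\ell|\mathbf p|.
$$

On H≥V^‡/2, the quantity Σχ+|∇𝒱|²+|**p**| is bounded below, since a state with small forces and momenta must have a coordinate near a barrier. Hence 𝓛Ψ≥c−Cℓ²|**p**|² there.

Multiply Ψ by a cutoff in |**p**|² that equals one for |**p**|≤1 and vanishes for |**p**|≥2. Collisions conserve this cutoff. The extra terms are O(ℓ) and occur only where |**p**|≥1. The product is thus bounded by Cℓ and satisfies the same inequality on all of H≥V^‡/2. Dynkin's formula gives Eq. (18). The argument also holds if some collisions are switched off.

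**Step 2. The system cools.** Let Y=exp[(H−V^‡)/2T]. Collisions conserve H, so

$$
\mathcal LY=\big(N\gamma-\gamma_0|\mathbf p|^2/4\big)Y .
$$

Therefore Y_t exp(γ₀J_t/4−Nγt) is a supermartingale. By Eq. (18), the probability that both J_{t₁}<R and ζ>t₁ tends to zero for every R, uniformly in the initial state.

Apply the Cauchy–Schwarz inequality on {ζ>t₁}, and restart at ζ on the complement. Since γt₁→0, we obtain

$$
\mathbb E\,Y_{t_1}^{1/2}\le o(1)\,Y_0^{1/2}+2e^{-V^\ddagger/8T},\qquad
\Pr\Big(\sup_{t\le t_1}Y_t\ge y\Big)\le2\Big(\frac{Y_0}y\Big)^{1/2}. \tag{19}
$$

The second estimate is the maximal inequality.

A crossing requires Y≥c. Iterate Eq. (19) over intervals of length t₁. If Y₀=O_P(1), then with probability tending to one:

- no crossing occurs in [t₁,2t_*];
- H<3V^‡/4 throughout [T⁻²,2t_*].

For the second statement take y=e^{−V^‡/8T}. Its failure probability is O(t_*e^{−V^‡/16T}).

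**Step 3. A crossing produces a flight.** The equilibrium intensity Λ of crossings is |p| times the Gibbs density on the cell edges. By Laplace's method, Λ/Γ₀ converges to the measure

$$
\tfrac12\,\pi_\xi\,e^{-\varepsilon}\,d\varepsilon\qquad(\varepsilon>h_b)
$$

on (ξ,b,d,ε). The energy E_⊥=Σ(p²/2+V) of the other 2N−1 coordinates is O_P(T). We start from the normalized Λ, and call the crossing coordinate x.

First switch off the collisions of the flying atom. Its first true collision occurs when its integrated collision rate exceeds an independent exponential variable. We have

$$
\mathcal LE_\perp\le CT\sqrt{E_\perp}+CT^2\le C\sqrt T\,(E_\perp+T).
$$

Thus E_⊥ remains O_P(T) up to time t₁, and the other coordinates stay at their lattice sites to O_P(√T).

Let h(t) be the sum of u between the flying atom and the spectators. Define

$$
\varepsilon_t=\frac{p^2/2+V(x)-V^\ddagger}{T}+h(t),\qquad J^x_t=\int_0^tp^2dt' .
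$$

Itô's formula and a time change give, uniformly for t≤t₁,

$$
\varepsilon_t=\varepsilon_0-\gamma_0J^x_t+\sqrt{2\gamma_0}\;\beta(J^x_t)+o_P(1), \tag{20}
$$

with β a Brownian motion. The remainder is the time integral of $O(\gamma+\sqrt{E_\perp})$. By Eq. (18), $J^x_{t_1}\to\infty$ in probability. While J^x is bounded,

$$
p^2=p_s(x)^2+2T(\varepsilon-h),\qquad \varepsilon-h=O_P(1). \tag{21}
$$

Consider a visit to the region |x−x_B|≤ϱ around a barrier, with ϱ<r₀. Apply Itô's formula to (x−x_B)p and use −(x−x_B)V′≥0. This shows that J^x grows by at most Cϱ²+o_P(1) during the visit. Consequently the visit ends, and ε−h changes during it by O_P(ϱ)+o_P(1).

By Eq. (21), p cannot vanish if ε−h stays positive, so the atom crosses exactly once. If ε−h stays negative, the atom cannot reach x_B and it returns.

Between visits, Eq. (21) gives monotone motion with |p|=p_s+o_P(1). During one traversal, γ₀J^x grows by δ+O(ϱ²)+o_P(1), and the integrated collision rate tends to −n_i ln s. The limiting energy at each arrival has a density, so the borderline cases have vanishing probability as T→0 and then ϱ→0.

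Any fixed number of traversals therefore converges in law to rules 1–3. After m traversals, ε=−mδ+O_P(√m). By Eq. (19), the probability of a further crossing then vanishes as m→∞.

It remains to show that a collision of the flying atom ends the flight. Up to t₁, we have H≤V^‡+O_P(T) and there are O_P(ℓ³) collisions. Apart from collisions, the energy p²/2+V of each coordinate changes by O_P(Tℓ³).

Suppose that a collision leaves one coordinate of the pair with energy above V^‡−√T. Its momentum is then at least c, because collisions occur away from the barriers. The other three momentum components of the pair are O(T^{1/4}). The new relative momentum must therefore lie within an angle O(T^{1/4}) of an axis, an event of conditional probability O(T^{1/4}).

With probability tending to one, this happens in none of the collisions. Every atom that has collided then stays below V^‡−√T/2 in both coordinates, and the other atoms have energy o_P(1). No further crossing occurs before t₁, and Step 2 covers later times.

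**Step 4. The final configuration equilibrates.** For a configuration X′, confine each atom to its own cell with periodic boundary conditions. Cut U off smoothly where ΣV≥7V^‡/8, so that it vanishes near the cell edges. This cell dynamics agrees with the true dynamics while H<3V^‡/4. Its Gibbs measure differs by o(1) in total variation from μ_{X′}, the measure μ conditioned on X′.

We use the hypocoercivity theorem of Dolbeault, Mouhot and Schmeiser [16]. Write the generator as 𝒜+𝒮, with 𝒜 skew and 𝒮 symmetric. Let Π be the momentum average and ℬ=[1+(𝒜Π)\*𝒜Π]⁻¹(𝒜Π)\*. The hypotheses, for functions of mean zero, are Π𝒜Π=0 and

$$
-(f,\mathcal Sf)\ge\lambda_m\|(1-\Pi)f\|^2,\qquad
\|\mathcal A\Pi f\|^2\ge\lambda_M\|\Pi f\|^2,\qquad
\|\mathcal B\mathcal A(1-\Pi)\|+\|\mathcal B\mathcal S\|\le C .
$$

For λ_m,λ_M≤1, the explicit estimate in their proof gives L² decay at a rate at least cλ_mλ_M², with a bounded prefactor.

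Here Π𝒜Π=0 by parity. We may take λ_m=γ, since collisions only add dissipation. The weight e^{−V/T} decreases away from the centre of the cell, so

$$
\int|f-f(0)|^2e^{-V/T}dx\le\tfrac18\int|f'|^2e^{-V/T}dx .
$$

Tensorization and the boundedness of U then give λ_M≥cT.

For the last hypothesis, let (1+T∇\*∇)φ=Πf, so that ℬ\*f=**p**·∇φ and ‖ℬ‖≤1/2. On such functions, 𝒮 acts as −γ plus the bounded collision operator. Bochner's identity gives

$$
\|(1-\Pi)\mathcal A^2\varphi\|^2=2T^2\|\nabla^2\varphi\|^2\le2T^2\|\nabla^*\nabla\varphi\|^2+CT\|\nabla\varphi\|^2\le C\|f\|^2 .
$$

The decay rate is thus at least cT³. Any initial density bounded by e^{C/T} relaxes within time T⁻⁵.

**Step 5. The master equation.** Let 𝒫_t be the transition semigroup, acting on measures. Let Δ_X be the change of 1_X at a crossing. Sum these changes along a stationary path and use the Markov property at each crossing. This gives the exact identity

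$$
\mu(X)\,\big(\mu_X\mathcal P_t-\mu_X\big)=-\int_0^t(\Delta_X\Lambda)\,\mathcal P_{t'}\,dt' . \tag{22}
$$

Set t=t_*. Replacing Δ_XΛ by its time average over one unit of evolution changes the right side by O(Γ₀). We may also discard paths with a second crossing within that unit. They have mass o(Γ₀), because leaving the barrier with p=O_P(√T) takes a diverging time.

The remaining average of Λ is bounded by μ: it is the law at time one of the stationary paths that have made a crossing, each counted at its last one. The bound is preserved by the evolution, and the same holds for each part of Λ. After division by Γ₀, all densities are therefore at most e^{C/T}.

Step 3 determines the mass that ends in each X′. By Steps 2 and 4, this mass is distributed as μ_{X′}, up to o(Γ₀), for 2T⁻⁵≤t′≤t_*. Earlier times contribute o(Γ₀t_*). Equations (4), (5) and (22) yield, in total variation,

$$
\mu_X\mathcal P_{t_*}=\mu_X+\Gamma_0t_*\sum_{X'}Q(X,X')\,\mu_{X'}+o(\Gamma_0t_*). \tag{23}
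$$

This also shows that Q has nonnegative off-diagonal entries and zero row sums.

The semigroup contracts total variation, so ⌊τ/Γ₀t_*⌋ iterations accumulate an error o(1). The leftover time contains a crossing with probability O(Γ₀t_*). Hence

$$
\mu_X\mathcal P_{\tau/\Gamma_0}=\sum_{X'}e^{\tau Q}(X,X')\,\mu_{X'}+o(1).
$$

Applying this at successive times proves Theorem 1. ∎

## III. Results

Write P=e^{−δz} and

$$
\mathcal G(q,\kappa)=\frac{\sinh\kappa}{\cosh\kappa-\cos q}=\sum_{n\in\mathbb Z}e^{-|n|\kappa+inq}.
$$

We use the integral $\mathsf A[e^{-tz}]=\mathrm{erfc}(\sqrt t/2)$.

**Known limits.** At zero coverage, W₊=1/W₋=𝒢(q,δz), and the bounds coincide:

$$
C_0(q)=\exp\Big\{\frac2\pi\int_0^{\pi/2}\ln\frac{1-P^2}{1+P^2-2P\cos q}\,dx\Big\},\qquad P=e^{-\delta/4\cos^2x}. \tag{24}
$$

The width 4Γ₀ sin²(q/2) C₀(q) is the formula of Refs. [3–6], whose Grote–Hynes factor tends to one in the present limit.

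For δ→∞, both bounds tend to ⟨e^{−h₀}⟩/⟨e^{−h_*}⟩ at every coverage. This is the transition-state rate of a nearest-neighbour lattice gas. Equation (15) covers the region between these two theories.

**Weak interactions.** Let η=max|u|+(1−s). Every k-dependent term in Eqs. (13) and (14) carries a factor e^{−δk²}, so these equations can be expanded in η uniformly in k. With $\bar\kappa=\delta z+\theta(1-s)$,

$$
W_\pm=\big(1-\langle h_0\rangle\big)\,\mathcal G(q,\bar\kappa)^{\pm1}+O(\eta^2).
$$

The two bounds thus agree to first order. Using ∂_κ ln𝒢=coth κ−𝒢, we obtain

$$
\ln\frac{C(q)}{C_0(q)}=-\theta(u_B-u_*)+2\theta(1-s)\sum_{n\ge1}\Big[\mathrm{erfc}\sqrt{\frac{n\delta}2}-\cos(nq)\,\mathrm{erfc}\frac{\sqrt{n\delta}}2\Big]+O(\eta^2). \tag{25}
$$

Here u_B=Σ_**X** u(**B**₀−**X**) and u_*=Σ_**X** u(**X**) are lattice sums. To this order, the pair potential changes only the overall rate and S₀, and produces no friction. Collisions raise C at q=π and lower it as q→0.

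**Comparison with the ISA model.** A collisional friction replaces δ by δ+δ_λ. It adds δ_λz to the exponent κ, whereas the collisions add the constant θ(1−s).

Take u=0. The collision term in Eq. (25) does not depend on L, and the allowed q become dense as L grows, so its harmonics can be compared with those of the ISA formula. Matching the coefficient of cos(nq) requires

$$
\frac{\delta_\lambda}{\theta(1-s)}=\frac{\mathsf A[P^n]}{\mathsf A[zP^n]}=2\sqrt{\pi n\delta}\;e^{n\delta/4}\,\mathrm{erfc}\frac{\sqrt{n\delta}}2 . \tag{26}
$$

The reciprocal of this ratio is the mean of z with weight e^{−nδz}, which decreases strictly with n. Each harmonic therefore requires a different friction. No choice of λ reproduces the many-body result, even if the prefactor is refitted. For δ=1.29, the ratio rises from about 2.3 at n=1 towards 4.

**Collisions of any strength.** Let u=0 and L→∞ at fixed θ. The n_i become independent Poisson variables, and the bound $G_{0n}\le e^{-\delta|n|/4}$ justifies passing to the limit in Eq. (13). Then $W_+=\mathcal G(q,\bar\kappa)$ exactly. With $\bar s=e^{-\theta(1-s)}$,

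$$
\ln C_+(q)=\sum_{n\ge1}\frac1n\Big[2\bar s^{\,n}\cos(nq)\,\mathrm{erfc}\frac{\sqrt{n\delta}}2-\bar s^{\,2n}\,\mathrm{erfc}\sqrt{\frac{n\delta}2}\Big]. \tag{27}
$$

This formula has the same fitting use as Eq. (24), and its error can be bounded. We have

$$
W_-=\cos^2\frac q2\,\Big\langle\tanh\frac{\kappa_1}2\Big\rangle+\sin^2\frac q2\,\Big\langle\coth\frac{\kappa_1}2\Big\rangle,
$$

and 1/W₊ is the same expression with $\bar\kappa$ in place of κ₁.

Both hyperbolic functions are convex in P₁, which lies in [0,P] and has mean $\bar sP$. Bounding them by their chords shows that each average exceeds its value at $\bar\kappa$ by a factor of at most

$$
1+\frac{2\bar s(1-\bar s)P^2}{(1\pm P)(1\mp\bar sP)},
$$

with the upper signs for tanh. The lower signs give the larger factor, which increases with P. Hence, with $P_0=e^{-\delta/4}$,

$$
1\le\frac{C_+}{C_-}\le1+\frac{2\bar s(1-\bar s)P_0^2}{(1-P_0)(1+\bar sP_0)} . \tag{28}
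$$

As an illustration, take the value δ=1.29 fitted for Na/Cu(001) in Ref. [6], and θ≤0.078. The right side of Eq. (28) is below 1.16 for every s. By Eq. (16), Eq. (27) then gives both Ω and 1/τ_c to within that factor, with all memory effects included.

The bounds also limit the broadening that collisions can cause. Since κ₁≥δz and $\bar\kappa\le[\delta+4\theta(1-s)]z$, the value C(π) lies between those given by Eq. (24) for energy losses δ and δ+4θ(1−s). Up to θ=0.078, collisions within a cell can thus raise the apparent energy loss at the zone boundary by at most about 0.31.

The fits of Ref. [6] give a rise of 0.68 between θ=0.028 and θ=0.078. This suggests that lateral forces account for much of the observed change. It is only an indication, because the Na barrier is just a few k_BT and those fits cover a range of momenta along another azimuth.

## IV. Conclusions

In the turnover regime, the adlayer acts on a jumping atom in two ways: it shifts the barriers along the path, and it interrupts the flight. Theorem 1 derives this picture from the many-body dynamics, Theorem 2 fixes the resulting rates, and Theorem 3 bounds the coherent decay rate by static averages. These results supply the rates that lattice-gas theories take as input, and they replace the additive friction of the two-bath model.

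The treatment is classical and assumes a separable substrate, pair energies of order k_BT and a stochastic collision rule. Multiple occupancy is penalized by u(**0**) but not forbidden. The high-barrier limit is taken at fixed N and L, and finite-barrier corrections and the frustrated translational mode are not treated. For u≠0, the two-sided bounds concern the mean rate Ω. Their extension to the correlation time, proved here for u=0, remains open.
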